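\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\Q{\mathcal{Q}}
\newcommand\sM{\mathscr{M}}
\newcommand\fM{\mathfrak{M}}
\newcommand\one{\mathbf{1}}
\newcommand\dist{\operatorname{dist}}
\newcommand\av[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp control of pseudodifferential operators]{Sharp control of pseudodifferential operators by maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltran showed that pseudodifferential operators with symbols in $S^m_{\rho,\delta}$ map $L^2(M^2\sM_{\rho,m}M^5w)$ to $L^2(w)$ for every weight $w$. Here $M$ is the Hardy--Littlewood maximal operator and $\sM_{\rho,m}$ is a fractional maximal operator of Nagel--Stein type. For $\rho>0$ we replace this weight by $\sM_{\rho,m}M^2w$, and show that neither remaining factor $M$ can be removed when $-d/2<m\le0$. For $0<\rho<1$ and $m=-d(1-\rho)/2$ we replace his weight $M^8w$ by the optimal $M^2w$, which is too small for Calder\'on--Zygmund operators. Both results have sharp versions on $L^p$, $1<p<\infty$, that do not require $\delta\le\rho$.
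\end{abstract}

\maketitle

\section{Introduction}

The pseudodifferential operator with symbol $a\in C^\infty(\R^d\times\R^d)$ acts on Schwartz functions by
$$
T_af(x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi .
$$
We work with the H\"ormander classes $S^m_{\rho,\delta}$ \cite{Ho}, defined by the bounds
$$
|\partial_x^\alpha\partial_\xi^\sigma a(x,\xi)|\le C_{\alpha,\sigma}(1+|\xi|)^{m-\rho|\sigma|+\delta|\alpha|}.
$$
A weight is a non-negative locally integrable function. We say that an operator $\mathcal M$ on weights \emph{controls $S^m_{\rho,\delta}$ on $L^p$} if each symbol in this class satisfies
$$
\int_{\R^d}|T_af|^pw\lesssim\int_{\R^d}|f|^p\,\mathcal Mw
$$
for all $f\in\mathcal S$ and all weights $w$.\footnote{Implicit constants may depend on $d$, the symbol, and fixed parameters such as exponents and Young functions. They never depend on $f$ or $w$. We use the convention $0\cdot\infty=0$.}

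The unweighted theory of these operators is classical \cite{CV,Fe,St}, and Muckenhoupt weights were treated in \cite{CT,MRS}. For arbitrary weights, Beltran \cite{Be} considered the maximal function
$$
\sM_{\rho,m}w(x):=\sup_{0<r<1,\ |y-x|\le r^\rho}\ \frac1{|B(y,r)|^{1+2m/d}}\int_{B(y,r)}w .
$$
Let $M^k$ be the $k$-th iterate of the Hardy--Littlewood maximal operator. He proved that $M^2\sM_{\rho,m}M^5$ controls $S^m_{\rho,\delta}$ on $L^2$ if $0\le\delta\le\rho\le1$ and $\delta<1$, and deduced that $M^8$ controls $S^{-d(1-\rho)/2}_{\rho,\delta}$. He left open how many factors $M$ are needed in these two results. We begin with the first.

\begin{theorem}\label{thm:main}
Let $a\in S^m_{\rho,\delta}$ with $m\in\R$, $0\le\delta\le\rho\le1$ and $\delta<1$. If $\rho>0$, then every weight $w$ satisfies
\begin{equation}\label{eq:main}
\int_{\R^d}|T_af|^2w\lesssim\int_{\R^d}|f|^2\,\sM_{\rho,m}M^2w,
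\end{equation}
and $M^2$ may be replaced by $M$ when $m\le-d/2$. If $\rho=0$, the inequality holds with $M\sM_{0,m}M^2w$ on the right.
\end{theorem}

If $m>0$ and $w\ne0$, then $\sM_{\rho,m}Mw\equiv\infty$. So both this result and Beltran's have content only for $m\le0$, and we assume $m\le0$ from now on.

For $m=-d(1-\rho)/2$ one has $\sM_{\rho,m}w\lesssim Mw$, so \eqref{eq:main} lowers $M^8$ to $M^3$. This is the optimal iterate for Calder\'on--Zygmund operators \cite{Pe94}, which correspond to $\rho=1$. For $\rho<1$ one can do better. Given a Young function $A$, that is, a convex increasing bijection of $[0,\infty)$, and a cube $Q$, write $\av w_Q=|Q|^{-1}\int_Qw$ and
$$
\|w\|_{A,Q}:=\inf\{t>0:\av{A(w/t)}_Q\le1\},\qquad M_Aw(x):=\sup_{Q\ni x}\|w\|_{A,Q}.
$$
Let $\Phi_r(t):=t\log^r(e+t)$ for $r\ge0$.

\begin{theorem}\label{thm:critical}
Let $1<p<\infty$, $0\le\rho,\delta<1$ and $m=-d(1-\rho)/\min\{p,2\}$. If $a\in S^m_{\rho,\delta}$, then every weight $w$ satisfies
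$$
\int_{\R^d}|T_af|^pw\lesssim\int_{\R^d}|f|^p\,M_{\Phi_{p-1}}w\lesssim\int_{\R^d}|f|^p\,M^{\lceil p\rceil}w .
$$
\end{theorem}

\begin{corollary}
If $0\le\rho,\delta<1$ and $a\in S^{-d(1-\rho)/2}_{\rho,\delta}$, then
$$
\int_{\R^d}|T_af|^2w\lesssim\int_{\R^d}|f|^2\,M^2w .
$$
\end{corollary}

The corollary fails for $\delta=1$, even with $w\equiv1$ \cite{Ro}.

Theorem \ref{thm:main} is derived from a result for all $p$, $\rho$ and $\delta<1$, which is easiest to state dyadically. For real $t\ge0$, let $\D_t$ be the family of dyadic cubes of side length $2^{-\lfloor t\rfloor}$, and let $\D_t(Q)$ consist of those contained in $Q$. Let $\D=\bigcup_{k\ge0}\D_k$, and write $\ell(Q)$ for the side length of $Q$. Set
$$
\tau:=\max\{\rho,\delta\},\qquad \beta:=pm+d(1-\rho)(p/2-1)_+,\qquad 1/s:=(1-p/2)_+,
$$
and fix $N>0$. For a non-negative sequence $u=(u_P)_{P\in\D}$, an integer $k\ge0$ and $R\in\D_{\rho k}$, define
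\begin{align*}
\lambda_{k,R}[u]&:=2^{k\beta}\sum_{I\in\D_{\tau k}(R)}\|u\|_{\ell^s(\D_k(I))},\\
\fM[u](x)&:=\sup_{k\ge0}\ \sup_{R\in\D_{\rho k}}\Big(1+\frac{\dist(x,R)}{\ell(R)}\Big)^{-N}\lambda_{k,R}[u].
\end{align*}
We write $\fM_Aw:=\fM[u]$ when $u_P=\|w\|_{A,3P}$. If $p=2$ and $\delta\le\rho$, then $\lambda_{k,R}[u]=2^{2km}\max_{P\in\D_k(R)}u_P$. In that case $\fM_A$ is a version of $\sM_{\rho,m}$ with Orlicz averages and decaying tails.

\begin{theorem}\label{thm:general}
Let $1<p<\infty$, $m\le0$, $0\le\rho\le1$, $0\le\delta<1$ and $N>0$. If the Young function $A$ satisfies
\begin{equation}\label{eq:Perez}
\int_1^\infty\Big(\frac t{A(t)}\Big)^{p'-1}\frac{dt}t<\infty,
\end{equation}
then $\fM_A$ controls $S^m_{\rho,\delta}$ on $L^p$.
\end{theorem}

Condition \eqref{eq:Perez} holds for $A=\Phi_r$ exactly when $r>p-1$. In particular, $\|w\|_{A,3P}$ may be replaced by $\av{M^{\lfloor p\rfloor}w}_{3P}$. Taking $w\equiv1$ recovers the known $L^p$ bounds (see \cite{Fe,AH,Wa}) in the closed range
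$$
m\le-d(1-\rho)\Big|\frac12-\frac1p\Big|-\frac{d(\delta-\rho)_+}{\max\{p,2\}} .
$$

These results are optimal in the following sense.

\begin{theorem}\label{thm:sharp}
Let $0\le\rho\le1$, $0\le\delta<1$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] Let $\delta\le\rho$ and $-d/2<m<0$. Then $M^j\sM_{\rho,m}M^k$ controls $S^m_{\rho,\delta}$ on $L^2$ if and only if $k\ge2$ and, in the case $\rho=0$, also $j\ge1$.
\item[(ii)] If $\rho>0$, then $\sM_{\rho,0}M$ does not control $S^0_{\rho,\delta}$ on $L^2$. If $m\le-d/2$, then $\sM_{\rho,m}$ does not control $S^m_{\rho,\delta}$ on $L^2$.
\item[(iii)] Let $0<\rho<1$ and $m=-d(1-\rho)/\min\{p,2\}$. Then $M_A$ controls $S^m_{\rho,\delta}$ on $L^p$ if and only if $A(t)\gtrsim t\log^{p-1}t$ for large $t$. In particular, $M^k$ does so if and only if $k\ge p$. For larger $m$, no iterate of $M$ does.
\item[(iv)] Let $\rho>0$, $m\le0$ and $0<\beta+d\le\rho N$. Suppose that $t^{-1-\epsilon}A(t)$ is eventually decreasing for each $\epsilon>0$. Then \eqref{eq:Perez} is necessary for $\fM_A$ to control $S^m_{\rho,\delta}$ on $L^p$.
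\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:main} gives the least admissible $k$ in $\sM_{\rho,m}M^k$ for every $\rho>0$ and $m\le0$. We do not decide whether inner factors $M$ can be traded for outer ones when $m=0$ and $\rho<1$.

We now place these results in context. Inequalities with an arbitrary weight go back to Fefferman and Stein \cite{FS}. Logarithmic Orlicz averages appear in the work of Chang, Wilson and Wolff \cite{CWW} and of Wilson \cite{Wi} on square functions and Schr\"odinger operators. Condition \eqref{eq:Perez} is due to P\'erez, who found the optimal iterates of $M$ for singular integrals \cite{Pe94} and for Riesz potentials \cite{Pe95}. The case $\rho=1$ of our results is essentially contained in those two papers, and is included for completeness. Our contribution is the range $\rho<1$.

In that range the closest work is \cite{Be}, together with the multiplier theorems of Bennett \cite{Ben} and of Beltran and Bennett \cite{BB}. The latter uses a weight of the form $M^2\mathcal MM^4w$, as does Vergara's recent extension to logarithmic oscillation \cite{Ve}. Sparse bounds \cite{BC} and sharp function estimates \cite{PT,Wa} have since enlarged the theory for Muckenhoupt weights. We are not aware of earlier work that determines the number of factors $M$ when $\rho<1$.

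\textit{Structure of the paper.} Section \ref{sec:strategy} outlines the argument, and Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:critical} are proved in Sections \ref{sec:general}, \ref{sec:main} and \ref{sec:critical}. They use an estimate for the dyadic pieces of $T_a$, which is proved in Section \ref{sec:pieces}. Section \ref{sec:sharp} contains the counterexamples, and the appendix contains a lemma on sequences.

\section{Proof strategy}\label{sec:strategy}

In \cite{Be} the frequency scales are separated and recombined by weighted Littlewood--Paley inequalities. Each of these applies a maximal operator to the weight, and the resulting weight is used at all scales at once. We attach instead a number $u_P$ to each dyadic cube $P$, and form a maximal function only at the end.

We estimate the pairing of $T_af$ with a dual function $g$. At frequency $2^k$, the size of $f$ or $g$ on a cube $P\in\D_k$ is measured by a coefficient that depends only on the values of the function on $3P$. At this frequency $T_a$ moves $L^2$ mass by about $2^{-\rho k}$, and its symbol can be frozen in $x$ on cubes of side $2^{-\tau k}$. This explains the three cubes $P\subseteq I\subseteq R$ in the definition of $\fM$.

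It remains to sum over $k$. On the side of $f$ this costs nothing, because $\fM[u]$ is bounded below on all of $3R$ by a multiple of $\lambda_{k,R}[u]$. On the side of $g$, the numbers $u_P$ must be slightly larger than averages of $w$. Orlicz averages give Theorem \ref{thm:general}.

For Theorem \ref{thm:critical} we normalise the logarithm of $w$ at the larger scale $2^{-\rho k}$. The scale $k$ is then harmless at $x$ unless $w(x)$ exceeds its averages at scales above $2^{-\rho k}$ by a factor $2^{\epsilon k}$. If there are $K$ such scales, the logarithm is at least a multiple of $K$ at \emph{each} of them. This is exactly what is needed to sum at the endpoint.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p'$ and $\Psi^{(n)}(x)=(1+|x|)^{-n}$. For a cube $Q$ and $\nu\in\Z^d$ we put $Q^\nu=Q+\ell(Q)\nu$.

\subsection{Orlicz averages}

Jensen's inequality gives $\av w_Q\lesssim\|w\|_{A,Q}$. For integers $l\ge0$ we use the standard consequences of Stein's $L\log L$ theorem (see \cite{St69,Pe95,Pe95b})
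\begin{equation}\label{eq:LlogL}
\|w\|_{\Phi_l,Q}\lesssim\av{M^lw}_Q,\qquad M_{\Phi_l}w\sim M^{l+1}w .
\end{equation}

\subsection{Weighted Littlewood--Paley theory}

Fix an even, non-negative, non-zero $\phi\in C_c^\infty(B(0,1/8))$, so that $\widehat\phi>0$ on $\{|\xi|\le8\}$. Let $\psi=\Delta\phi$. Put $L_0f=\phi*f$ and $L_kf=2^{kd}\psi(2^k\cdot)*f$ for $k\ge1$. For $P\in\D_k$ define
$$
c_P(f):=\sup_P|L_kf| .
$$
This number depends only on $f\one_{3P}$, and $c_P(f)\lesssim\av{|f|}_{3P}$. For $\Q\subseteq\D$ let
$$
S_\Q f:=\Big(\sum_{P\in\Q}c_P(f)^2\one_P\Big)^{1/2},\qquad S:=S_\D .
$$
The operator $S$ is of weak type $(1,1)$ and is bounded on $L^t$ for $1<t<\infty$. Indeed, Sobolev embedding gives
$$
Sf(x)^2\lesssim\sum_{|\alpha|\le d}\ \sum_{k\ge0}\int_{[-1,1]^d}|2^{-k|\alpha|}\partial^\alpha L_kf(x+2^{-k}z)|^2\,dz,
$$
and the area functions on the right are standard Hilbert-space-valued singular integrals \cite[Chapter I]{St}.

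\begin{lemma}\label{lem:restricted}
Let $\omega>0$ be a weight such that $\av\omega_{3P}\le2$ for all $P\in\Q$. Then $\int(S_\Q g)^q\lesssim\int|g|^q\omega^{1-q}$, uniformly in $\omega$ and $\Q$.
\end{lemma}

\begin{proof}
We may assume that $\Q$ is finite. Let $M_\Q g=\sup_{P\in\Q}\av{|g|}_{3P}\one_P$. The map $h\mapsto M_\Q(h\omega)$ is bounded from $L^\infty(\omega)$ to $L^\infty(dx)$ by hypothesis, and from $L^1(\omega)$ to $L^{1,\infty}(dx)$ by the maximal theorem. Marcinkiewicz interpolation gives $\int(M_\Q g)^q\lesssim\int|g|^q\omega^{1-q}$.

We compare $S_\Q$ with $M_\Q$ by a good-$\lambda$ argument. The set $\{S_\Q g>\lambda\}$ is the disjoint union of the maximal cubes $Q\in\Q$ for which $\sum_{P\in\Q,\,P\supseteq Q}c_P(g)^2>\lambda^2$. On such a cube, maximality gives $(S_\Q g)^2\le\lambda^2+S(g\one_{3Q})^2$. If $M_\Q g\le\gamma\lambda$ somewhere on $Q$, then $\int_{3Q}|g|\le3^d\gamma\lambda|Q|$. The weak type of $S$ therefore implies
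$$
|\{S_\Q g>2\lambda,\ M_\Q g\le\gamma\lambda\}|\lesssim\gamma\,|\{S_\Q g>\lambda\}| .
$$
Taking $\gamma$ small and integrating in $\lambda$, we get $\|S_\Q g\|_q\lesssim\|M_\Q g\|_q$.
\end{proof}

For $p=2$, the next estimate is closely related to the dual form of Wilson's inequalities \cite{Wi} and to the embedding theorem for Haar coefficients in \cite{NRTV}.

\begin{proposition}\label{prop:dual}
Assume \eqref{eq:Perez}, and let $\Q_j=\{P\in\D:2^{j-1}<\|w\|_{A,3P}\le2^j\}$. If $g$ vanishes where $w$ does, then
$$
\sum_{j\in\Z}2^{j(1-q)}\|S_{\Q_j}g\|_q^q\lesssim\int_{\R^d}|g|^qw^{1-q}.
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:restricted} to $\Q_j$ with $\omega=1+A(2^{-j}w)$. At a point where $w>0$, put $t_j=2^{-j}w$. Then
$$
\sum_j2^{j(1-q)}(1+A(t_j))^{1-q}=w^{1-q}\sum_j\Big(\frac{t_j}{1+A(t_j)}\Big)^{q-1}\lesssim w^{1-q}.
$$
Here the terms with $t_j\le2$ are dominated by a geometric series. The others are summable by \eqref{eq:Perez}, since $t/A(t)$ is non-increasing.
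\end{proof}

\subsection{A sequence norm}

For a non-negative sequence $b=(b_P)_{P\in\D}$, $1<t<\infty$ and $0\le\theta<1$, set
$$
[b]_{t,\theta}^t:=\sum_{k\ge0}2^{-kd}\sum_{Q\in\D_{\theta k}}\|b\|^t_{\ell^{\max\{t,2\}}(\D_k(Q))}.
$$
Since $t\le\max\{t,2\}$, this quantity is subadditive over sequences with disjoint supports. In particular,
\begin{equation}\label{eq:trivial}
[b]_{t,\theta}^t\le\sum_{P\in\D}|P|\,b_P^t .
\end{equation}
The following bound, proved in Appendix \ref{app}, is a discrete relative of the endpoint estimates of Pramanik, Rogers and Seeger \cite{PRS} and of Park \cite{Pa}.

\begin{lemma}\label{lem:sequence}
If $1<t<\infty$ and $0\le\theta<1$, then $[b]_{t,\theta}\lesssim\|(\sum_Pb_P^2\one_P)^{1/2}\|_t$.
\end{lemma}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Write $c(f)=(c_P(f))_{P\in\D}$. For $\nu\in\Z^d$ define
$$
B_\nu(f,g):=\sum_{k\ge0}2^{k(m-d)}\sum_{R\in\D_{\rho k}}\|c(f)\|_{\ell^2(\D_k(R^\nu))}\sum_{I\in\D_{\tau k}(R)}\|c(g)\|_{\ell^2(\D_k(I))}.
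$$
The symbol enters the proof only through the next proposition, which is proved in Section \ref{sec:pieces}.

\begin{proposition}\label{prop:pieces}
Let $a\in S^m_{\rho,\delta}$ with $0\le\rho\le1$ and $0\le\delta<1$. Let $f\in\mathcal S$, and let $g$ be bounded with compact support. Then, for every $n$,
$$
\Big|\int(T_af)g\Big|\lesssim\int(\Psi^{(n)}*|f|)|g|+\sum_{\nu\in\Z^d}(1+|\nu|)^{-n}B_\nu(f,g).
$$
\end{proposition}

By monotone convergence we may assume that $w$ is bounded. Call $g$ \emph{admissible} if it is bounded, has compact support, vanishes where $w$ does, and satisfies $\int|g|^qw^{1-q}\le1$. The norm $\|T_af\|_{L^p(w)}$ is the supremum of $|\int(T_af)g|$ over admissible $g$. For such $g$ and $n>d$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{eq:error}
\int(\Psi^{(n)}*|f|)|g|\lesssim\|f\|_{L^p(\Psi^{(n)}*w)}.
\end{equation}
The terms with $k=0$ in the definition of $\fM_A$ show that $\Psi^{(n)}*w\lesssim\fM_Aw$ if $n>N+d$. It therefore suffices to prove, for admissible $g$, that
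\begin{equation}\label{eq:goal}
B_\nu(f,g)\lesssim(1+|\nu|)^{N/p+d}\|f\|_{L^p(\fM_Aw)}.
\end{equation}

\subsection{The case $\rho<1$}

We first allow a general sequence $u$, as this will be needed in Section \ref{sec:critical}.

\begin{proposition}\label{prop:abstract}
Let $\rho,\delta<1$. Let $u$ be a non-negative sequence such that $c_P(g)=0$ whenever $u_P=0$, and put $Y_P=u_P^{-1/p}c_P(g)$. Then
$$
B_\nu(f,g)\lesssim(1+|\nu|)^{N/p}\|f\|_{L^p(\fM[u])}\,[Y]_{q,\tau}.
$$
\end{proposition}

\begin{proof}
Let $W=\fM[u]$, $W_P=\inf_{3P}W$ and $X_P=W_P^{1/p}c_P(f)$. We may assume $f\in L^p(W)$, so that $c_P(f)=0$ if $W_P=\infty$. Put $\bar p=\max\{p,2\}$ and $\bar q=\max\{q,2\}$. Then
$$
\frac12=\frac1{ps}+\frac1{\bar q},\qquad m+d(1-\rho)\Big(\frac12-\frac1{\bar p}\Big)=\frac\beta p .
$$
Since $\D_k(R^\nu)$ has $O(2^{kd(1-\rho)})$ elements, H\"older's inequality gives
$$
2^{km}\|c(f)\|_{\ell^2(\D_k(R^\nu))}\lesssim2^{k\beta/p}\|c(f)\|_{\ell^{\bar p}(\D_k(R^\nu))}.
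$$
With $I$ ranging over $\D_{\tau k}(R)$, it also gives
\begin{align*}
2^{k\beta/p}\sum_I\|c(g)\|_{\ell^2(\D_k(I))}
&\le2^{k\beta/p}\sum_I\|u\|_{\ell^s(\D_k(I))}^{1/p}\|Y\|_{\ell^{\bar q}(\D_k(I))}\\
&\le\lambda_{k,R}[u]^{1/p}\Big(\sum_I\|Y\|^q_{\ell^{\bar q}(\D_k(I))}\Big)^{1/q}.
\end{align*}
By the definition of $W$, we have $\lambda_{k,R}[u]\lesssim(1+|\nu|)^NW_P$ for all $P\in\D_k(R^\nu)$. Combining these estimates and applying H\"older's inequality in $(k,R)$, we obtain
$$
B_\nu(f,g)\lesssim(1+|\nu|)^{N/p}[X]_{p,\rho}[Y]_{q,\tau}.
$$

To estimate $X$ we use the level set argument of \cite{CWW}. If $2^j\le W_P<2^{j+1}$, then $c_P(f)=c_P(f\one_{\{W\ge2^j\}})$. Subadditivity, Lemma \ref{lem:sequence} and the boundedness of $S$ now give
$$
[X]_{p,\rho}^p\lesssim\sum_{j\in\Z}2^j\|S(f\one_{\{W\ge2^j\}})\|_p^p\lesssim\sum_{j\in\Z}2^j\int_{\{W\ge2^j\}}|f|^p\lesssim\int|f|^pW .
$$
This proves the proposition.
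\end{proof}

For the rest of this section let $u_P=\|w\|_{A,3P}$ and $Y_P=u_P^{-1/p}c_P(g)$. If $u_P=0$, then $g=0$ almost everywhere on $3P$, so Proposition \ref{prop:abstract} applies. As $\tau<1$, subadditivity, Lemma \ref{lem:sequence} and Proposition \ref{prop:dual} yield
$$
[Y]_{q,\tau}^q\lesssim\sum_j2^{j(1-q)}\|S_{\Q_j}g\|_q^q\lesssim1 .
$$
This proves \eqref{eq:goal} when $\rho<1$.

\subsection{The case $\rho=1$}

Now $P=I=R$ and $\beta=pm$, so
$$
B_\nu(f,g)=\sum_{P\in\D}|P|\,\ell(P)^{-m}c_{P^\nu}(f)c_P(g).
$$
Put $W=\fM_Aw$, $\lambda_P=\ell(P)^{-pm}u_P$ and $\Lambda_P=\max\{\lambda_Q:P\subseteq Q\in\D\}$. There is $c>0$ such that
\begin{equation}\label{eq:lower}
W\ge c(1+|\nu|)^{-N}\Lambda_P\quad\text{on }3P^\nu .
\end{equation}

Suppose first that $m=0$. Let $f_j$ be the restriction of $f$ to the set where $W\ge c(1+|\nu|)^{-N}2^{j-1}$. By \eqref{eq:lower}, $c_{P^\nu}(f)=c_{P^\nu}(f_j)$ for $P\in\Q_j$. Since $\one_P\lesssim(1+|\nu|)^dM\one_{P^\nu}$, the boundedness of $M$ on $L^p(\ell^2)$ \cite{FS} gives
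\begin{align*}
B_\nu(f,g)&\le\sum_j\Big\|\Big(\sum_Pc_{P^\nu}(f_j)^2\one_P\Big)^{1/2}\Big\|_p\|S_{\Q_j}g\|_q\\
&\lesssim(1+|\nu|)^d\Big(\sum_j2^j\|f_j\|_p^p\Big)^{1/p}\Big(\sum_j2^{j(1-q)}\|S_{\Q_j}g\|_q^q\Big)^{1/q}.
\end{align*}
The first sum is $O((1+|\nu|)^N\int|f|^pW)$, and the second is bounded by Proposition \ref{prop:dual}. This is \eqref{eq:goal}.

Suppose next that $m<0$. Let $\epsilon_P=(\lambda_P/\Lambda_P)^{1/p}$, with $\epsilon_P=0$ if $u_P=0$. Take $Q\in\D_l$ with $u_Q>0$, and $P\in\D_k(Q)$. Convexity of $A$ gives $u_P/u_Q\le1+\av{A(w/u_Q)}_{3P}$. Hence
$$
\sum_{P\subseteq Q}\epsilon_P|P|\le\sum_{k\ge l}2^{(k-l)m}\Big(|Q|+\int_{3Q}A(w/u_Q)\Big)\lesssim|Q| .
$$
If $u_Q=0$, the left side vanishes. Applying this Carleson condition on level sets shows that $\sum_P\epsilon_P|P|z_P\lesssim\int\sup_Pz_P\one_P$ for all non-negative $(z_P)$. We take $z_P=\Lambda_P^{1/p}c_{P^\nu}(f)Y_P$, for which the sum equals $B_\nu(f,g)$. By \eqref{eq:lower},
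$$
\Lambda_P^{1/p}c_{P^\nu}(f)\lesssim(1+|\nu|)^{N/p+d}\inf_PM(fW^{1/p}).
$$
Proposition \ref{prop:dual} gives $\|\sup_PY_P\one_P\|_q\lesssim1$. H\"older's inequality and the maximal theorem now imply \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use Theorem \ref{thm:general} with $p=2$ and $A=\Phi_2$. Let $v=M^2w$. Since $\delta\le\rho$, the function $\fM_Aw(x)$ is the supremum of
\begin{equation}\label{eq:term}
\Big(1+\frac{\dist(x,R)}{\ell(R)}\Big)^{-N}2^{2km}\|w\|_{A,3P}
\end{equation}
over $k\ge0$, $R\in\D_{\rho k}$ and $P\in\D_k(R)$. By \eqref{eq:LlogL}, $\|w\|_{A,3P}\lesssim\av v_{3P}$.

If $\rho=0$, take $N=d$. Cover $3P$ by $O(1)$ balls $B=B(y,2^{-k-1})$ with $y\in3P$. Each of them satisfies
$$
2^{2km}\av v_B\lesssim\inf_{B(y,1)}\sM_{0,m}v\lesssim(1+\dist(x,R))^dM\sM_{0,m}v(x).
$$
Thus $\fM_Aw\lesssim M\sM_{0,m}v$, as required.

If $\rho>0$, we first localise. Fix an integer $k_0$ with $6\sqrt d\,2^{-k_0}\le1/2$. For $Q\in\D_{k_0}$ choose a smooth $0\le\chi_Q\le1$ that equals $1$ on $2Q$ and is supported in $3Q$. Because $\rho>0$, integration by parts in $\xi$ shows that the kernel of $T_a$ is $O(|x-y|^{-n})$ off the diagonal for all large $n$. So $|T_a((1-\chi_Q)f)|\lesssim\Psi^{(d+1)}*|f|$ on $Q$, and
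\begin{equation}\label{eq:local}
\int|T_af|^2w\lesssim\sum_{Q\in\D_{k_0}}\int_Q|T_a(\chi_Qf)|^2w+\int|f|^2\,\Psi^{(d+1)}*w .
\end{equation}
The last term is acceptable, since $\Psi^{(d+1)}*w(x)\lesssim\inf_{B(x,1/2)}Mw\lesssim\sM_{\rho,m}Mw(x)$. Note also that $Q\subseteq B(x,1/2)$ for $x\in3Q$, so \eqref{eq:LlogL} gives
\begin{equation}\label{eq:unit}
\|w\|_{\Phi_l,Q}\lesssim\sM_{\rho,m}M^lw(x),\qquad x\in3Q,\quad l=1,2.
\end{equation}

Take $N>|d+2m|/\rho$. By Theorem \ref{thm:general} and the bounded overlap of the cubes $3Q$, \eqref{eq:main} will follow from
$$
\fM_A(w\one_Q)(x)\lesssim\sM_{\rho,m}v(x),\qquad x\in3Q .
$$
Consider \eqref{eq:term} for the weight $w\one_Q$. We may assume that $3P$ meets $Q$. If $k<k_0$, then $\|w\one_Q\|_{A,3P}\le\|w\|_{A,Q}$ and \eqref{eq:unit} applies. If $k\ge k_0$, let $y$ be the centre of $P$, so that $|x-y|\le1/2$. Put
$$
r=2\sqrt d\,2^{-k},\qquad r'=\max\{r,|x-y|^{1/\rho}\}<1 .
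$$
The ball $B(y,r')$ contains $3P$ and occurs in the definition of $\sM_{\rho,m}v(x)$. Therefore
$$
2^{2km}\av v_{3P}\lesssim r^{-d-2m}\int_{B(y,r')}v\lesssim(r'/r)^{|d+2m|}\sM_{\rho,m}v(x).
$$
Since $(r'/r)^\rho\lesssim1+\dist(x,R)/\ell(R)$, the first factor in \eqref{eq:term} absorbs the loss. This proves \eqref{eq:main}.

Finally, let $m\le-d/2$. Then $T_a$ maps $L^2$ to $H^{d/2}$, by the Calder\'on--Vaillancourt theorem \cite{CV} and the symbolic calculus. The Trudinger--Strichartz inequality \cite{Str} states that $\av{\exp(c|F|^2)}_Q\lesssim1$ for some $c>0$ whenever $\|F\|_{H^{d/2}}\le1$. By the duality of $\exp L$ and $L\log L$,
$$
\int_Q|T_a(\chi_Qf)|^2w\lesssim\|w\|_{\Phi_1,Q}\int_{3Q}|f|^2 .
$$
Inserting this in \eqref{eq:local} and using \eqref{eq:unit} with $l=1$ finishes the proof. \qed

\section{The critical order: proof of Theorem \ref{thm:critical}}\label{sec:critical}

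The second inequality of the theorem follows from \eqref{eq:LlogL}. For the first, write $\Phi=\Phi_{p-1}$ and take $N=d$. The hypothesis on $m$ means that $\beta=-d(1-\rho)$. By truncating $w$ and then adding a small constant, we may assume that $w$ is bounded above and away from zero.

We have $\Psi^{(n)}*w\lesssim M_\Phi w$ for $n>d$. In view of Propositions \ref{prop:pieces} and \ref{prop:abstract} and of \eqref{eq:trivial} and \eqref{eq:error}, it is enough to find a positive sequence $u$ such that
\begin{equation}\label{eq:two}
\sum_{P\in\D}|P|\,u_P^{1-q}c_P(g)^q\lesssim\int|g|^qw^{1-q}\qquad\text{and}\qquad\fM[u]\lesssim M_\Phi w .
\end{equation}
Define $\epsilon>0$ by $2\epsilon=d(1-\tau)(1-1/s)$, and let
\begin{align*}
\mu_k(x)&:=\max\{\|w\|_{\Phi,Q}:x\in Q\in\D_l,\ 0\le l\le\rho k\},\\
\omega_k&:=w\log^{p-1}(e+w/\mu_k)+2^{2\epsilon k}\mu_k .
\end{align*}
We choose $u_P:=\av{\omega_k}_{3P}$ for $P\in\D_k$.

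\subsection{Summing the scales}

We claim that, pointwise,
\begin{equation}\label{eq:scales}
\sum_{k\ge0}\omega_k^{1-q}\lesssim w^{1-q}.
\end{equation}
Fix a point. Since $\mu_k$ is positive and non-decreasing in $k$, the indices for which $w>2^{\epsilon k}\mu_k$ form a finite initial segment. If this segment is non-empty, call it $\{0,\dots,K\}$. For every $k\le K$ we have $w/\mu_k\ge w/\mu_K>2^{\epsilon K}$, and so
$$
\omega_k\gtrsim(K+1)^{p-1}w .
$$
As $(p-1)(q-1)=1$, these $K+1$ indices contribute $O(w^{1-q})$ to \eqref{eq:scales}. For all other indices $\omega_k\ge2^{\epsilon k}w$, and their contribution is a geometric series. This proves the claim.

H\"older's inequality gives $c_P(g)^q\lesssim u_P^{q-1}\av{|g|^q\omega_k^{1-q}}_{3P}$ for $P\in\D_k$. Summing over $P$ and using \eqref{eq:scales} gives the first estimate in \eqref{eq:two}.

\subsection{The maximal function}

Fix $k$ and $R\in\D_{\rho k}$, and let $\mu=\max_{3R}\mu_k$. Then $\mu=\|w\|_{\Phi,Q}$ for a cube $Q$ with $\ell(Q)\ge\ell(R)$ and $R\subseteq3Q$. Any point $x$ lies in a dilate of $Q$ by a factor $O(1+\dist(x,R)/\ell(R))$. By convexity of $\Phi$,
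$$
\mu\lesssim\Big(1+\frac{\dist(x,R)}{\ell(R)}\Big)^dM_\Phi w(x).
$$
It remains to show that $\lambda_{k,R}[u]\lesssim\mu$. Split $u=u'+u''$ according to the two terms of $\omega_k$.

The first term equals $\mu_k\Phi(w/\mu_k)$. On each $R'\in\D_{\rho k}$ we have $\mu_k\ge\|w\|_{\Phi,R'}$, so $\int_{R'}\Phi(w/\mu_k)\le|R'|$. Bounding the $\ell^s$ norm by the $\ell^1$ norm, we find
$$
\lambda_{k,R}[u']\lesssim2^{k(\beta+d)}\int_{3R}\mu_k\Phi(w/\mu_k)\lesssim2^{kd\rho}|R|\,\mu\lesssim\mu .
$$
For the second term, counting cubes gives
$$
\lambda_{k,R}[u'']\lesssim2^{-kd(1-\rho)}\,2^{kd(\tau-\rho)}\,2^{kd(1-\tau)/s}\,2^{2\epsilon k}\mu=\mu .
$$
This establishes \eqref{eq:two}. \qed

\section{The dyadic pieces: proof of Proposition \ref{prop:pieces}}\label{sec:pieces}

\subsection{Frequency localisation}

We use the usual symbol smoothing of paradifferential calculus. Let $(\chi_k)_{k\ge0}$ be a standard dyadic partition of unity, with $\chi_0$ supported in $\{|\xi|\le2\}$ and $\chi_k$ in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Take $\zeta\in\mathcal S$ such that $\widehat\zeta$ equals $1$ near the origin and is supported in $\{|\eta|\le1/4\}$. Put
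$$
a_k(x,\xi):=\chi_k(\xi)\int a(x-2^{-k}z,\xi)\zeta(z)\,dz .
$$
Then
\begin{equation}\label{eq:ak}
|\partial_x^\alpha\partial_\xi^\sigma a_k|\lesssim2^{k(m-\rho|\sigma|+\delta|\alpha|)}.
\end{equation}
All moments of $\zeta$ of positive order vanish. Taylor's formula therefore gives $|\partial_\xi^\sigma(a\chi_k-a_k)|\lesssim2^{k(m-n(1-\delta))}$ for every $n$. As $\delta<1$, the symbol $a-\sum_ka_k$ is a Schwartz function of $\xi$, uniformly in $x$. Its kernel is $O(\Psi^{(n)}(x-y))$, which accounts for the first term in the proposition.

Let $\Gamma_0=\{|\xi|\le4\}$ and $\Gamma_k=\{2^{k-2}\le|\xi|\le2^{k+2}\}$ for $k\ge1$. The function $T_{a_k}f$ has Fourier support in $\Gamma_k$, and depends only on $\widehat f\one_{\Gamma_k}$. For $k\ge1$ let $V_k=b(2^{-k}D)$, where $b\in C_c^\infty$ and $b\widehat\psi=1$ on $\{1/4\le|\xi|\le4\}$. Let $V_0=b_0(D)$, where $b_0\in C_c^\infty$ and $b_0\widehat\phi=1$ on $\Gamma_0$. Then $T_{a_k}=L_kV_kT_{a_k}V_kL_k$. Since $L_k$ has an even kernel,
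\begin{equation}\label{eq:factor}
\int(T_{a_k}f)g=\int(V_kT_{a_k}V_kL_kf)\,L_kg .
\end{equation}

\subsection{Local $L^2$ estimates}

Let $Q$ be a cube, and suppose that $h\in C_c^\infty$ satisfies $|\partial^\sigma h|\le C_\sigma\ell(Q)^{|\sigma|}$ for all $\sigma$. Then
\begin{equation}\label{eq:mult}
\|h(D)F\|_{L^2(Q)}\lesssim\sum_\nu(1+|\nu|)^{-n}\|F\|_{L^2(Q^\nu)},
\end{equation}
with a constant depending only on $d$, $n$ and the $C_\sigma$. To see this, rescale so that $\ell(Q)=1$, and choose $\varphi\in C_c^\infty$ equal to $1$ on $[-1,1]^d$. In the operator $\one_Qh(D)\one_{Q^\nu}$ we may replace the kernel $\check h(z)$ by $\check h(z)\varphi(z+\nu)$. The multiplier then becomes
$$
(2\pi)^{-d}\int h(\xi-\eta)\widehat\varphi(\eta)e^{i\nu\cdot\eta}\,d\eta,
$$
which is $O((1+|\nu|)^{-n})$ by integration by parts. Plancherel's theorem gives \eqref{eq:mult}.

Now let $R\in\D_{\rho k}$ and $I\in\D_{\tau k}(R)$. We have $T_{a_k}V_kF(x)=H(x,x)$, where $H(z,x)=a_k(z,D)V_kF(x)$. Sobolev embedding in $z$ gives, for $x\in I$,
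$$
|H(x,x)|^2\lesssim\sum_{|\alpha|\le d}\frac1{|I|}\int_I|\ell(I)^{|\alpha|}\partial_z^\alpha H(z,x)|^2\,dz .
$$
For fixed $z$, the function $2^{-km}\ell(I)^{|\alpha|}\partial_z^\alpha H(z,\cdot)$ has the form $h(D)F$. By \eqref{eq:ak} and $2^{k\delta}\ell(I)\le2$, the multiplier $h$ satisfies the hypothesis of \eqref{eq:mult} for $Q=R$, uniformly in $z$ and $k$. Integrating over $x\in I$, we obtain
\begin{equation}\label{eq:frozen}
\|T_{a_k}V_kF\|_{L^2(I)}\lesssim2^{km}\sum_\nu(1+|\nu|)^{-n}\|F\|_{L^2(R^\nu)}.
\end{equation}

The same bound holds for $V_kT_{a_k}V_kF$. Indeed, $\ell(I)\ge2^{-k}$, so \eqref{eq:mult} gives
$$
\|V_kT_{a_k}V_kF\|_{L^2(I)}\lesssim\sum_{\iota\in\Z^d}(1+|\iota|)^{-n-d-1}\|T_{a_k}V_kF\|_{L^2(I^\iota)}.
$$
Each $I^\iota$ lies in some $R^{\iota'}$ with $1+|\iota'|\lesssim1+|\iota|$. Apply \eqref{eq:frozen} to this pair of cubes, and use $(1+|\nu-\iota'|)^{-n}\lesssim(1+|\iota|)^n(1+|\nu|)^{-n}$.

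Finally, split the integral in \eqref{eq:factor} over the cubes $I\in\D_{\tau k}$. On each one apply the Cauchy--Schwarz inequality and the preceding bound with $F=L_kf$. For dyadic $Q$ with $\ell(Q)\ge2^{-k}$ we have
$$
\|L_kf\|_{L^2(Q)}\le2^{-kd/2}\|c(f)\|_{\ell^2(\D_k(Q))},
$$
and likewise for $g$. Summing in $k$ proves the proposition. \qed

\section{Optimality: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The positive assertions follow from Theorems \ref{thm:main} and \ref{thm:critical} by monotonicity. All symbols below are independent of $x$, so $\delta$ plays no role. We write
$$
w_K:=2^{Kd}\one_{B(0,2^{-K})},\qquad J_m:=(1-\Delta)^{m/2}.
$$
For $m<0$ the kernel of $J_m$ is positive. For $-d<m<0$ it is at least a multiple of $|x|^{-m-d}$ on bounded sets.

\subsection{Concentrated weights}

Testing on approximate point masses is the method used for singular integrals in \cite{Pe94}. We combine it with translated bumps and with oscillating kernels of the usual strongly singular type. Let $\Omega_k=\{2^{-\rho k-1}\le|x|\le2^{-\rho k+1}\}$.

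\begin{lemma}\label{lem:test}
Let $0<\rho\le1$, $m\le0$ and $1<p<\infty$. There are $a\in S^m_{\rho,0}$ and an integer $L\ge3/\rho$ with the following property. Let $\mathcal K$ be the set of positive multiples of $L$ that are at most $K-L$. Suppose that $\int|T_af|^pw_K\le\int|f|^pv$ for all $f\in\mathcal S$. Suppose also that $v\le2^{k(\beta+d)}\eta_k$ on $\Omega_k$ for each $k\in\mathcal K$, where $\eta_k>0$. Then
$$
\sum_{k\in\mathcal K}\eta_k^{1-q}\lesssim1,
$$
with a constant independent of $K$, $v$ and $(\eta_k)$.
\end{lemma}

\begin{proof}
Fix a non-zero $\varphi\in C_c^\infty(B(0,1/2))$ with mean zero, and set
$$
\kappa_k(x)=\begin{cases}
2^{k(m+d)}\varphi(2^k(x-2^{-\rho k}e_1))&\text{if }p\le2\text{ or }\rho=1,\\[2pt]
2^{k(m+d(1+\rho)/2)}\varphi(2^{\rho k}x-e_1)\,e^{i2^{k(1+\rho)}|x|^2}&\text{otherwise.}
\end{cases}
$$
Let $a=\sum_k\widehat{\kappa_k}$, where $k$ runs over all positive multiples of $L$.

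We check that $a\in S^m_{\rho,0}$. In the first case,
$$
|\partial^\sigma\widehat{\kappa_k}(\xi)|\lesssim2^{k(m-\rho|\sigma|)}(1+2^{-k}|\xi|)^{-n}
$$
for all $n$. This sums to the required bound unless $m=|\sigma|=0$, and then we also use $\widehat\varphi(0)=0$. In the second case, with $\mu=2^{k(1-\rho)}$,
$$
\partial^\sigma\widehat{\kappa_k}(\xi)=2^{k(m-\rho|\sigma|)}\mu^{d/2}\int(-iy)^\sigma\varphi(y-e_1)e^{i\mu(|y|^2-2^{-k}y\cdot\xi)}\,dy .
$$
The integral is $O(\mu^{-d/2})$ by stationary phase. Unless $2^{k-1}\le|\xi|\le2^{k+2}$, the gradient of the phase has size $\mu(1+2^{-k}|\xi|)\ge(2^k+|\xi|)^{1-\rho}$. The integral is then $O((2^k+|\xi|)^{-n})$ for all $n$. So $a\in S^m_{\rho,0}$ in this case too.

In both cases $\kappa_k$ is supported in $\Omega_k$, $\|\kappa_k\|_2\sim2^{k(m+d/2)}$ and $\|\nabla\kappa_k\|_2\lesssim2^k\|\kappa_k\|_2$. Let $f_k(y)=\overline{\kappa_k(-y)}/\|\kappa_k\|_2^2$. Direct computation gives
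$$
\|f_k\|_p^p\sim2^{-k(\beta+d)},\qquad\kappa_k*f_k(x)=1+O(2^k|x|).
$$
Let $k\in\mathcal K$ and $|x|\le2^{-K}$. If $j\ne k$ is a multiple of $L$, then $\dist(\Omega_j,\Omega_k)\ge2^{-\rho k-2}>2^{-K}$, so $\kappa_j*f_k(x)=0$. Thus $\operatorname{Re}T_af_k(x)\ge1/2$, provided $L$ is large.

Put $\Sigma=\sum_{k\in\mathcal K}\eta_k^{1-q}$ and test the hypothesis on $f=\sum_{k\in\mathcal K}\eta_k^{1-q}f_k$. The supports are disjoint, so
$$
\Sigma^p\lesssim\sum_{k\in\mathcal K}\eta_k^{p(1-q)+1}=\Sigma .
$$
Hence $\Sigma\lesssim1$.
\end{proof}

\emph{Proof of (ii).} We have $Mw_K(z)\lesssim(2^{-K}+|z|)^{-d}$. Let $x\in\Omega_k$ with $k\in\mathcal K$, and let $B(y,r)$ occur in the definition of $\sM_{\rho,0}$ at $x$. If $r^\rho\le|x|/4$, then $Mw_K\lesssim|x|^{-d}\lesssim2^{kd}$ on this ball. Otherwise $r\gtrsim2^{-k}$, and the average of $Mw_K$ over the ball is $O(2^{kd}(K-k))$. If $\sM_{\rho,0}M$ controlled the class, Lemma \ref{lem:test} would bound $\sum_{k\in\mathcal K}(K-k)^{-1}$ uniformly in $K$, which is false.

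For the second assertion, note that $\sM_{\rho,m}w$ has compact support if $w$ does, whereas the kernel of $J_m$ is positive everywhere.

\medskip

For (iii) and (iv), set $\gamma_n=2^{nd}/A^{-1}(2^{nd})$ for $n\ge0$, and $\gamma_n=\gamma_0$ for $n<0$. By concavity of $A^{-1}$, this sequence is non-decreasing and
\begin{equation}\label{eq:gamma}
A(t)/t\ge\gamma_n\quad\text{for }t\ge2^{nd}A^{-1}(1),\ n\ge0 .
\end{equation}

\emph{Proof of (iii).} Let $k\in\mathcal K$. A cube that meets both $\Omega_k$ and $B(0,2^{-K})$ has measure $\gtrsim2^{-\rho kd}$. Hence
$$
M_Aw_K\le\frac{2^{Kd}}{A^{-1}(c\,2^{(K-\rho k)d})}\lesssim2^{\rho kd}\gamma_K\quad\text{on }\Omega_k .
$$
Here $\beta+d=\rho d$. If $M_A$ controls the class, Lemma \ref{lem:test} gives $K\gamma_K^{1-q}\lesssim1$ for large $K$, that is, $\gamma_K\gtrsim K^{p-1}$. By \eqref{eq:gamma}, $A(t)\gtrsim t\log^{p-1}t$ for large $t$. The assertion about iterates follows from \eqref{eq:LlogL}.

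For larger $m\le0$ we have $\beta+d=\rho d+\epsilon$ with $\epsilon>0$. Control by $M^l$ would allow $\eta_k=C2^{-\epsilon k}K^{l-1}$, contradicting the lemma.

\medskip

\emph{Proof of (iv).} For every $j\ge0$,
$$
\sum_{P\in\D_j}\|w_K\|_{A,3P}\lesssim2^{jd}\gamma_{K-j}.
$$
Indeed, if $j\le K$ there are $O(1)$ non-zero terms, each at most $2^{jd}\gamma_{K-j}$. If $j>K$ there are $O(2^{(j-K)d})$ of them, each at most $2^{Kd}\gamma_0$. The cubes $R\in\D_{\rho j}$ that contribute to $\fM_Aw_K$ lie in $B(0,2^{-K}+C2^{-\rho j})$. So, on $\Omega_k$ with $k\in\mathcal K$,
$$
\fM_Aw_K\lesssim\sup_{j\ge0}\,2^{j(\beta+d)}2^{-\rho N(j-k)_+}\gamma_{K-j}\lesssim2^{k(\beta+d)}\gamma_{K-k}.
$$
For $j\ge k$ we used $\rho N\ge\beta+d$ and monotonicity of $\gamma$. For $j<k$ we used $\beta+d>0$ and the bound $\gamma_{n+l}\le C_\epsilon2^{\epsilon l}\gamma_n$, which follows from the hypothesis on $A$. If $\fM_A$ controls the class, Lemma \ref{lem:test} and monotonicity give $\sum_{n\ge0}\gamma_n^{1-q}<\infty$. By \eqref{eq:gamma}, this implies \eqref{eq:Perez}.

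\subsection{Cantor weights: proof of (i)}

Let $\vartheta=-2m\in(0,d)$. We construct weights for which $\sM_{\rho,m}Mw$ is uniformly bounded, while the norm of $J_m:L^2\to L^2(w)$ tends to infinity. This excludes $k\le1$ for every $j$. The obstruction is the classical one for trace inequalities; compare \cite{CWW,Pe95}.

For $0\le l\le K$, put $h_l=K-l+C_0$ and $z_l=2^{l(d-\vartheta)}h_l/h_0$. Choose $C_0\ge1$, independently of $K$, so that $1\le z_{l+1}/z_l\le2^d$. Let $n_l$ be the largest power of $2^d$ not exceeding $z_l$. Then $n_0=1$ and $n_{l+1}/n_l\in\{1,2^d\}$. Start with $E_0=[0,1)^d$, and at each step keep either one child of every cube or all the children. In this way we obtain nested sets $E_l$, each a union of $n_l$ cubes of $\D_l$.

Let $w=\one_{E_K}/(h_0|E_K|)$, and write $w(E)=\int_Ew$. Then
$$
\|w\|_\infty\sim2^{K\vartheta},\qquad w(P)=\frac1{h_0n_l}\sim\frac{2^{-l(d-\vartheta)}}{h_l}\quad\text{for }P\in\D_l,\ P\subseteq E_l .
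$$
In particular, $w(B)\lesssim r^{d-\vartheta}$ for every ball $B$ of radius $r>0$.

We claim that $\int_BMw\lesssim r^{d-\vartheta}$ for $r<1$, which means that $\sM_{\rho,m}Mw\lesssim1$. For $r\le2^{-K}$ this follows from the bound on $\|w\|_\infty$. Otherwise $r\sim2^{-l}$ with $0\le l\le K$. On $B$ we have $M(w\one_{(2B)^c})\lesssim r^{-\vartheta}$. Also $w(2B)\lesssim r^{d-\vartheta}/h_l$, so the weak type of $M$ gives
\begin{align*}
\int_BM(w\one_{2B})&\lesssim\int_0^{\|w\|_\infty}\min\Big\{r^d,\frac{r^{d-\vartheta}}{h_lt}\Big\}\,dt\\
&\lesssim\frac{r^{d-\vartheta}}{h_l}\log\big(e+2^{(K-l)\vartheta}h_l\big)\lesssim r^{d-\vartheta}.
\end{align*}
This proves the claim. On the other hand,
$$
\|J_mw\|_2^2\gtrsim\iint\frac{w(x)w(y)}{|x-y|^{d-\vartheta}}\,dx\,dy\gtrsim\sum_{l=0}^K2^{l(d-\vartheta)}\sum_{P\in\D_l}w(P)^2\gtrsim w(\R^d)\sum_{l=0}^K\frac1{h_l}.
$$
Duality gives $\|J_mw\|_2^2\le\|J_m\|^2_{L^2\to L^2(w)}\,w(\R^d)$. The squared operator norm is therefore at least a multiple of $\log K$.

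It remains to exclude $j=0$ when $\rho=0$. Take $a(\xi)=e^{10i\xi_1}(1+|\xi|^2)^{m/2}\in S^m_{0,0}$, so that $T_af(x)=J_mf(x+10e_1)$. Let $f=\varphi(2^K(\cdot-10e_1))$, where $0\le\varphi\in C_c^\infty$ equals $1$ on $B(0,2)$. Then $\int|T_af|^2w_K\gtrsim2^{2Km}$. By \eqref{eq:LlogL}, $M^kw_K\lesssim K^k$ on $B(10e_1,3)$. Hence
$$
\int|f|^2\sM_{0,m}M^kw_K\lesssim K^k2^{-Kd}
$$
for large $K$. Since $2m>-d$, the weighted inequality fails as $K\to\infty$. \qed

\appendix

\section{Proof of Lemma \ref{lem:sequence}}\label{app}

For $t\ge2$ the lemma follows from \eqref{eq:trivial} and the embedding $\ell^2\subseteq\ell^t$.

Let $t<2$. For $F\in\D_l$, let $e^F$ be the sequence equal to $1$ on the dyadic subcubes of $F$ and to $0$ elsewhere. If $k\ge l$, each cube of $\D_{\theta k}$ that meets $F$ contains exactly
$$
n_k=2^{d(k-\max\{l,\lfloor\theta k\rfloor\})}\ge2^{d(1-\theta)(k-l)}
$$
cubes of $\D_k(F)$. The number of such cubes of $\D_{\theta k}$ is $2^{kd}|F|/n_k$. Since $t<2$ and $\theta<1$,
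$$
[e^F]_{t,\theta}^t=|F|\sum_{k\ge l}n_k^{t/2-1}\lesssim|F| .
$$
For general $b$, let $\mathcal F_j$ be the family of maximal cubes in $\{P\in\D:b_P>2^j\}$. Every $P$ with $2^j<b_P\le2^{j+1}$ lies in exactly one $F\in\mathcal F_j$. Subadditivity gives
\begin{align*}
[b]_{t,\theta}^t&\le\sum_{j\in\Z}2^{(j+1)t}\sum_{F\in\mathcal F_j}[e^F]_{t,\theta}^t\\
&\lesssim\sum_{j\in\Z}2^{jt}\big|\{\sup_Pb_P\one_P>2^j\}\big|\lesssim\big\|\sup_Pb_P\one_P\big\|_t^t,
\end{align*}
which is stronger than the stated bound. \qed

\end{document}
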